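\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}\newcommand{\OK}{\mathcal O_K}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}\newcommand{\DD}{\mathbb D}
\newcommand{\Zp}{\mathbb Z_p}\newcommand{\Qp}{\mathbb Q_p}\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Prism}{\mathbf\Delta}\newcommand{\Ob}{\overline{\mathcal O}_{\Prism}}
\newcommand{\ap}{\boldsymbol\alpha_p}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Aut}{Aut}
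\DeclareMathOperator{\Isom}{Isom}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Vect}{Vect}\DeclareMathOperator{\Sen}{Sen}\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Hodge--Tate crystals over $\OK$ beyond discrete valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete non-archimedean field of mixed characteristic $(0,p)$. When $K$ is discretely valued with perfect residue field, Min and Wang classified the Hodge--Tate crystals over $\OK$ by finite free modules with a linear operator. We extend their classification, and their computation of cohomology, to every $K$ which is discretely valued, or contains a perfectoid field, or has a space of continuous differentials of countable type. This covers the completed residue fields of all Berkovich spaces over complete subfields of $\mathbb C_p$, some of which have no analogue of the Breuil--Kisin prism. For every $p$ we also construct a field for which the classification is false. So it does not extend to all $K$.
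\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
A Hodge--Tate crystal is a vector bundle over the reduced structure sheaf $\Ob$ on the absolute prismatic site of Bhatt and Scholze \cite{BS}. Suppose that $K$ is discretely valued with perfect residue field, and let $E$ be the Eisenstein polynomial of a uniformizer $\pi$. Min and Wang \cite{MW-a} proved that the Hodge--Tate crystals over $\OK$ correspond to finite free modules $M$ with an endomorphism $\phi_M$ such that $\prod_{i=0}^n(\phi_M+iE'(\pi))\to0$. They also showed that the complex $[M\xrightarrow{\phi_M}M]$ computes the cohomology. Bhatt and Lurie \cite{BL-a,BL-b} found the classification independently. It has since been extended to the logarithmic site \cite{GMW}, to complexes \cite{AHLB-a} and to smooth formal schemes \cite{MW-b,AHLB-b}; see \cite{Tian} for the relative site and \cite{Liu-a,Liu-b} for thickenings of the Hodge--Tate locus.

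In these works, a description by linear algebra over the base ring starts from a prism $(A,I)$ whose reduction $A/I$ is that ring. The residue fields of points of $p$-adic analytic spaces are usually not discretely valued, and for their valuation rings such a prism need not exist. He \cite{He-a,He-b} studied the Sen theory and Galois cohomology of these fields, and Bouis \cite{Bouis} studied their prismatic cohomology over a perfectoid base. To our knowledge, their integral Hodge--Tate crystals have not been classified. We classify them here, and we show that the classification fails for some much larger fields.

\subsection{Main results}
From now on, $K$ is any field of mixed characteristic $(0,p)$ which is complete for a valuation of rank one.

\subsubsection{Classification and cohomology}
The following object takes over the role of $E'(\pi)$.

\begin{dfn}
Consider an exact sequence $0\to\OK\to\Omega_0\to\Omega^1_{\OK/\Zp}\to0$ with $\Omega_0$ torsion-free. Let $\Omega$ be the $p$-adic completion of $\Omega_0$ and let $\alpha\in\Omega$ be the image of $1$. We call $(\Omega,\alpha)$ a {\bf cotangent pair} of $K$.
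\end{dfn}

Cotangent pairs always exist (Lemma \ref{Lem-pair}). In the setting of \cite{MW-a} one can take $(\OK\,du,E'(\pi)du)$.

\begin{thm}[Theorem \ref{Thm-HTC}, Proposition \ref{Prop-rational}]\label{Intro-equivalence}
Let $(\Omega,\alpha)$ be a cotangent pair of $K$. Assume one of the following.
\begin{enumerate}
\item[(a)] $K$ is discretely valued, with arbitrary residue field.
\item[(b)] $\alpha=0$. This holds if $K$ contains a perfectoid field.
\item[(c)] $\Omega[\frac1p]$ has a dense subspace of countable dimension. This holds if $K$ has a dense subfield of countable transcendence degree over $W(k_0)[\frac1p]$ for a perfect field $k_0$.
\end{enumerate}
Then there is an $\OK$-linear, rank-preserving equivalence from $\Vect((\OK)_{\Prism},\Ob)$ to the category of pairs $(M,\phi_M)$, where $M$ is a finite free $\OK$-module and $\phi_M:M\to M\otimes\Omega$ is a linear map with
\begin{equation}\label{Equ-conditions}
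(\phi_M+\alpha)\wedge\phi_M=0,\qquad \lim_{n\to\infty}(\phi_M+n\alpha)\cdots(\phi_M+\alpha)\phi_M=0.
\end{equation}
It sends the Breuil--Kisin twist $\Ob\{-n\}$ to $(\OK,n\alpha)$. Likewise, $\Vect((\OK)_{\Prism},\Ob[\frac1p])$ is equivalent to the category of such pairs with $M$ a finite-dimensional $K$-vector space.
\end{thm}

The expressions in \eqref{Equ-conditions} take values in the $p$-adic completions of $M\otimes\wedge^2\Omega$ and $M\otimes\Omega^{\otimes(n+1)}$, and the limit is $p$-adic. The first condition is empty when $\Omega$ has rank one.

\begin{thm}[Theorem \ref{Thm-cohomology}]\label{Intro-cohomology}
Under the same assumptions, let $\mathbb M$ be the Hodge--Tate crystal attached to $(M,\phi_M)$. There is a natural quasi-isomorphism
\[
\mathrm R\Gamma_{\Prism}(\mathbb M)\simeq\big[M\xrightarrow{\phi_M}M\otimes\Omega\xrightarrow{\phi_M+\alpha}M\otimes\widehat\wedge{}^2\Omega\xrightarrow{\phi_M+2\alpha}M\otimes\widehat\wedge{}^3\Omega\to\cdots\big].
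\]
\end{thm}

\begin{rmk}
Case (a) is a mild extension of \cite{MW-a} and \cite[\S9]{BL-b}; the substance lies in (b) and (c). There we write the Hodge--Tate stack of $\OK$ as a limit of classifying stacks. Their base points cannot in general be chosen compatibly, but we show that their categories of sheaves can be identified compatibly. The equivalence depends on choices, and we do not claim that it respects tensor products.

The relation in \eqref{Equ-conditions} and the complex above have analogues for smooth formal schemes \cite{MW-b}, and the underlying Lie algebra appears rationally in \cite{He-a}. Proposition \ref{Prop-split} is modelled on \cite[\S5, \S9]{BL-b}. Lemma \ref{Lem-normal basis} is in the spirit of the splittings of Azumaya algebras in \cite{OV}.
\end{rmk}

\subsubsection{The limits of the classification}
One would like the equivalence to be evaluation at a prism, and one would like it to hold for every $K$. Neither is possible.

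\begin{thm}[Theorems \ref{Thm-no prism} and \ref{Thm-counterexample}]\label{Intro-negative}
Let $p$ be any prime.
\begin{enumerate}
\item There is a field $K$ satisfying {\rm(c)} for which no prism $(A,I)$ has $A/I\cong\OK$.
\item There is a field $K$ such that, whichever cotangent pair is chosen, there is no $\OK$-linear equivalence from $\Vect((\OK)_{\Prism},\Ob)$ to the category of pairs satisfying \eqref{Equ-conditions} that sends $\Ob\{-n\}$ to $(\OK,n\alpha)$ for all $n$.
\end{enumerate}
\end{thm}

\begin{rmk}
Yu \cite{Yu} relates Frobenius liftings of complete valuation rings to Frobenius splittings. Part 1 belongs to that circle of ideas, and we claim no novelty for it. We prove it because part 2 uses the same computation. The use of weight $p$ in part 2 is inspired by Petrov \cite{Pet}. The idea of a field with no continuous functionals comes from an example of Gabber recorded in \cite{DM}. We do not determine exactly which fields outside (a)--(c) satisfy the classification.
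\end{rmk}

\subsection{Notations}
We write $V=\OK$, with maximal ideal $\fm$ and residue field $k$. We write $C$ for a completed algebraic closure of $K$, and $\Omega^1_B=\Omega^1_{B/\Zp}$ for a $\Zp$-algebra $B$. Tensor products are over $V$ unless the context says otherwise. A $V$-module is {\bf topologically free} if it is the $p$-adic completion of a free module. The divided power algebra of $F$ is $\Gamma(F)=\bigoplus_n\Gamma^n(F)$. We denote by $\Ga^\sharp$ the divided power hull of $0$ in $\Ga$, and by $y\mapsto y_0$ the map $\Ga^\sharp\to\Ga$. Witt vectors are written $(y_0,y_1,\dots)$, with Frobenius $\mathsf F$ and Verschiebung $\mathsf V$. Stacks are defined on $p$-nilpotent $V$-algebras with the fpqc topology. For a stack $\cY$, the category of quasi-coherent sheaves killed by some power of $p$ is $\QC(\cY)$.

\subsection{Organization}
Section 2 treats cotangent pairs and the linear algebra. Section 3 proves Theorems \ref{Intro-equivalence} and \ref{Intro-cohomology}. Sections 4 and 5 prove the two parts of Theorem \ref{Intro-negative}.

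\section{Preliminaries}

\subsection{Cotangent pairs}
We use two results of Gabber and Ramero \cite[\S6.5]{GR}. Let $O\subset O'$ be an extension of valuation rings whose fraction fields have characteristic $0$. Then the cotangent complex $L_{O'/O}$ is concentrated in degree $0$. If $\Frac O$ is algebraically closed, then $\Omega^1_{O'/O}$ is torsion-free. In particular $V$ is quasisyntomic, and $\Omega^1_O\otimes_OO'\to\Omega^1_{O'}$ is injective when $O$ is an extension of $\Zp$.

\begin{lem}\label{Lem-pair}
\begin{enumerate}
\item Every torsion-free $V$-module has projective dimension at most $1$.
\item Cotangent pairs exist. One has $\alpha=0$ if and only if the torsion of $\Omega^1_V$ is unbounded.
\item The sufficient conditions stated in {\rm(b)} and {\rm(c)} of Theorem \ref{Intro-equivalence} are valid.
\end{enumerate}
\end{lem}
\begin{proof}
1. The module is a transfinite extension of submodules of $K$. Each of these is a countable increasing union of free modules, so it has projective dimension at most $1$. Apply Auslander's lemma.

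2. Let $N$ be the torsion of $\Omega^1_V$ and put $O=\cO_{\overline K}$. Fontaine \cite{Fon} proved that $\Omega^1_{\overline{\mathbb Z}_p}\cong\overline{\mathbb Q}_p/\overline{\mathbb Z}_p$. By the facts above, the torsion of $\Omega^1_O$ is therefore $\overline K/O$, and $N\otimes O$ embeds in it. By faithful flatness, every finitely generated submodule of $N$ has the form $V/c$. So $N$ is a countable increasing union of such modules, and $N\cong\mathfrak a/V$ for a submodule $V\subset\mathfrak a\subset K$. By part 1, $\Ext^2(\Omega^1_V/N,V)=0$. Hence the extension $\mathfrak a$ of $N$ by $V$ is the restriction of an extension $\Omega_0$ of $\Omega^1_V$ by $V$. This $\Omega_0$ is torsion-free because $\mathfrak a$ and $\Omega^1_V/N$ are.

For any torsion-free extension $\Omega_0$ we have $N=(K\cdot1\cap\Omega_0)/V$. So $1$ is infinitely $p$-divisible in $\Omega_0$ exactly when $N$ is unbounded.

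3. If $O\subset V$ is the valuation ring of a perfectoid field, the $p$-completion of $L_{O/\Zp}$ is $O[1]$. So $\Omega^1_O$ has unbounded torsion, and so does $\Omega^1_V$. In the situation of (c), the module $\Omega^1_{W(k_0)}$ is $p$-divisible. Hence $\alpha$ and lifts of the differentials of a transcendence basis span a dense subspace.
\end{proof}

\begin{lem}\label{Lem-chain}
Suppose that $K$ is not discretely valued and satisfies {\rm(c)}. There are topologically free submodules $F_0\subset F_1\subset\cdots$ with union $\Omega$, and elements $c_n\in V$ with $c_n\Omega\subset F_n$ and $|c_n|\to1$.
\end{lem}
\begin{proof}
Lifts of a basis of $\Omega/\fm\Omega$ span a free submodule with torsion-free quotient. Divide $\Omega$ by the completion of this submodule. The result is a complete torsion-free module $\Omega'$ with $\Omega'=\fm\Omega'$, so it is the open unit ball of a Banach space of countable type. Such a space has a $t$-orthogonal basis for every $t<1$ \cite[Theorem 3.16]{vR}. We may rescale the basis, since the value group is dense. Thus for every $c\in\fm$ there are $c'\in\fm$ and a topologically free module between $c\Omega'$ and $c'\Omega'$. Choose such modules inductively, and take their preimages in $\Omega$.
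\end{proof}

\subsection{Sen modules}
In this subsection $F$ is any flat $V$-module and $\alpha\in F$ is any element. We view $\alpha$ as the map $m\mapsto m\otimes\alpha$, and we compose maps $M\to M\otimes F$ by applying each to the factor $M$. For such a map $\phi$ put
\[\phi^{(n)}=(\phi+(n-1)\alpha)\cdots(\phi+\alpha)\phi:M\to M\otimes F^{\otimes n}.\]

\begin{dfn}
A {\bf Sen module} is a $V$-module $M$ killed by a power of $p$, with a linear map $\phi:M\to M\otimes F$ satisfying two conditions. It is {\bf integrable}: $\phi^{(2)}$ is symmetric. It is {\bf nilpotent}: every element of $M$ is killed by some $\phi^{(n)}$. We write $\Sen(F)$ for the category of Sen modules. We write $\DR(M)$ for the complex $M\otimes\wedge^\bullet F$ whose differential in degree $i$ is $(\phi+i\alpha)\wedge$.
\end{dfn}

Let $G(F)=G(F,\alpha)$ be the functor $\Hom(F,\Ga^\sharp)$, represented by $\Gamma(F)$, with the group law
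\[t*t'=t+(1-t(\alpha)_0)\,t'.\]
Let $d:\Gamma^n(F)\to\Gamma^{n-1}(F)\otimes F$ be the canonical derivation, and put $\nabla=d-n\alpha$ on $\Gamma^n(F)$. The formula for $t*t'$ shows that $\nabla$ is the derivative of left translation at $t=0$.

\begin{prop}\label{Prop-rep}
\begin{enumerate}
\item Taking the degree one part of the coaction identifies the representations of $G(F)$ killed by a power of $p$ with Sen modules.
\item Let $N$ be a module killed by a power of $p$. The regular representation $N\otimes\Gamma(F)$ has $\phi=-\nabla$, and $\DR(N\otimes\Gamma(F))$ is a resolution of $N$.
\end{enumerate}
\end{prop}
\begin{proof}
1. By Lazard's theorem, $M\otimes\Gamma^n(F)$ is the module of symmetric tensors in $M\otimes F^{\otimes n}$. Let $\rho=\sum\rho_n$ be a coaction and put $\phi=\rho_1$. Differentiating $\rho(t*t')=\rho(t)\rho(t')$ at $t=0$ gives $\nabla\rho=\phi\rho$, that is, $\rho_{n+1}=(\phi+n\alpha)\rho_n$. So $\rho_n=\phi^{(n)}$, and $(M,\phi)$ is a Sen module.

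Conversely, let $(M,\phi)$ be a Sen module. The difference $(\phi+(n+1)\alpha)(\phi+n\alpha)-\phi^{(2)}$ is symmetric, so every $\phi^{(n)}$ is symmetric. Then $\rho=\sum\phi^{(n)}$ solves $\nabla\rho=\phi\rho$. Since $\nabla$ commutes with right translations, $\rho(t*t')$ and $\rho(t)\rho(t')$ both solve this equation in $t$. They have the same constant term, so the recursion shows that they are equal.

2. The first assertion follows from the description of $\nabla$. Modulo $p^r$, the element $1-\alpha^{[1]}\in\Gamma(F)$ is a unit. Hence the $\Gamma(F)$-linear endomorphism $1\otimes\omega\mapsto-\nabla(\omega^{[1]})$ of $\Gamma(F)\otimes F$ is invertible modulo $p^r$. Its exterior powers identify the divided power de Rham complex with $\DR(\Gamma(F))$. Now apply the Poincar\'e lemma.
\end{proof}

We will use three standard facts on comodules. Every Sen module embeds in a regular representation. Natural endomorphisms of the forgetful functor are given by linear forms $\Gamma(F)\to V$; the form is divisible by $a\neq0$ exactly when the endomorphism vanishes on modules killed by $a$. Endofunctors of $\Sen(F)$ which commute with the forgetful functor are given by coalgebra endomorphisms of the completion $\widehat\Gamma(F)$.

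\begin{rmk}\label{Rmk-length}
Suppose that $\alpha\in\varpi F$ with $0\ne\varpi\in\fm$. All the maps $\phi+i\alpha$ then agree modulo $\varpi$. By iteration, nilpotence can be checked on $M/\varpi$, and it is equivalent to $M=\bigcup_j\ker(\phi^j)$. The submodules $\ker(\phi^j)$ are stable, and $\phi$ vanishes on their successive quotients. We say that $M$ has {\bf length} at most $j$ if $\phi^j=0$. Equivalently, $M$ is a $j$-step extension of modules with $\phi=0$.
\end{rmk}

\begin{lem}\label{Lem-normal basis}
Suppose that $F$ is topologically free and $\alpha\in\fm F$. Let $T$ be a $G(F)$-torsor over $\Spf V$. There is a linear map $\mu:\cO(T)\to V$ with $\mu(1)=1$, and
\[\beta=1\otimes\mu:(M\otimes\cO(T))^{G(F)}\to M\]
is an isomorphism for every Sen module $M$. Thus the pullbacks along any two sections of $BG(F)$ are isomorphic as linear functors, by an isomorphism which is the identity on constant sheaves.
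\end{lem}
\begin{proof}
Modulo $p^r$, the module $\cO(T)/V$ becomes free after the faithfully flat base change to $T$. It is therefore projective \cite{RG}. This gives retractions modulo $p^r$ which can be chosen compatibly in $r$. The source and target of $\beta$ are exact in $M$ and commute with increasing unions, and $\beta$ is the identity when $\phi=0$. Conclude by Remark \ref{Rmk-length}.
\end{proof}

\section{Hodge--Tate crystals}
In this section we fix a cotangent pair $(\Omega,\alpha)$. The first two subsections make no assumption on $K$.

\subsection{The Hodge--Tate stack and its approximations}
We recall the following from \cite[\S3.4]{BL-a} and \cite[\S3]{BL-b}. A Hodge--Tate divisor over a $p$-nilpotent $V$-algebra $S$ is a map $\iota:I\to W(S)$ from an invertible module which is locally isomorphic to multiplication by $\mathsf V(1)$. These form a gerbe $\cB$ over $\Spf V$ with automorphism group $1+W[\mathsf F]$. The ring $W$ acts on $W[\mathsf F]\cong\Ga^\sharp$ through $\Ga$. Put $\cO\{1\}=I\otimes_W\cO$. As a map of sheaves, $\iota$ has image $\mathsf VW$ and kernel $\Ga^\sharp\{1\}$.

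The Hodge--Tate stack $\cX\to\cB$ classifies maps of animated rings $V\to W(S)/^{\mathrm L}I$ which lift $V\to S$. Since $V$ is quasisyntomic, Hodge--Tate crystals are the vector bundles on $\cX$, and the two cohomologies agree \cite[Proposition 8.15]{BL-b}.

Let $P=\Zp[X_v]_{v\in V}$ and let $J$ be the kernel of $P\to V$. Let $d:Q_1\to Q_0$ be the $p$-adic completion of the injection $J/J^2\to\Omega^1_P\otimes_PV$. Define $\psi:P\to W(S)$ by $X_v\mapsto[v]$. For a $V$-module $N$, let $N^\sharp=\Hom_V(N,\Ga^\sharp\{1\})$. This is a sheaf of groups on $\cB$, and it is unchanged if we complete $N$. Let $\cZ\to\cB$ classify the $P$-linear maps $\lambda:J\to I$ with $\iota\lambda=\psi|_J$.

\begin{lem}\label{Lem-presentation}
The map $\cZ\to\cB$ is a $Q_1^\sharp$-torsor, and $\cX=[\cZ/Q_0^\sharp]$, where $t$ acts by $\lambda\mapsto\lambda+t\circ d$.
\end{lem}
\begin{proof}
The lifts $P\to W/^{\mathrm L}I$ of $P\to S$ form a gerbe over $\cB$. It is banded by the group of derivations $P\to\ker\iota$, which is $Q_0^\sharp$, and $\psi$ is a section. So $\cX$ is the quotient by $Q_0^\sharp$ of the stack of $P$-algebra maps $V\to W/^{\mathrm L}I$.

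The animated $P$-algebra $V$ is built from $1$-cells for generators of $J$, $2$-cells for the linear relations among them, and higher cells. Since $W/^{\mathrm L}I$ is $1$-truncated, a $P$-algebra map is the same as a map $\lambda$. A derivation acts by adding its restriction to $J$. Two choices of $\lambda$ differ by an element of $\Hom_P(J,\ker\iota)=Q_1^\sharp$. Finally, $\lambda$ exists locally, because $\cB$ is a gerbe and the perfect prism of $\cO_C$ gives an $\cO_C$-point of $\cX$.
\end{proof}

Reducing $\lambda$ along $W\to\cO$ gives a $V$-linear map $\lambda_0:Q_1\to\cO\{1\}$ on $\cZ$. Call $f\in Q_1$ {\bf distinguished} if $\lambda_0(f)$ is a generator. This depends only on the line spanned by $f$ in $Q_1\otimes k$.

Lift $\Omega^1_P\otimes_PV\to\Omega^1_V$ to $\Omega_0$ and complete. We get maps $q:Q_0\to\Omega$ and $\epsilon:Q_1\to V$ with $qd=\alpha\epsilon$. We claim that $\epsilon$ may be taken to be surjective.

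Suppose first that $p=vw$ with $v,w\in\fm$. The element $g=p-X_vX_w$ is distinguished, since $\psi(g)=p$ at field-valued points. Also $dg\in\fm Q_0$. Now $\epsilon$ identifies $\ker(d\otimes k)$ with $\ker(k\xrightarrow{\alpha}\Omega\otimes k)$, as both are $\mathrm{Tor}_1(\Omega^1_V,k)$. So $g$ spans this kernel, and we obtain
\begin{equation}\label{Equ-ramified}
\epsilon(g)\in V^\times,\qquad \alpha\in(v,w)\Omega,\qquad f\text{ is distinguished if }\epsilon(f)=1\text{ and }df\in\fm Q_0.
\end{equation}
Otherwise $\fm=pV$. Then $g=p-X_p$ is distinguished, and we choose $q(dX_p)=-\alpha$, so that $\epsilon(g)=1$. In this case $L_{V/\Zp}\otimes^{\mathrm L}k=L_{k/\mathbb F_p}$ is concentrated in degree $0$. Hence $\Omega^1_V$ is torsion-free and $\alpha\notin p\Omega$.

In both cases $\epsilon$ and $q$ are surjective, and $d$ identifies $R:=\ker\epsilon$ with $\ker q$. For a submodule $F\subset\Omega$ containing $\alpha$, put
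\[Q_F=q^{-1}(F),\qquad\cX_F=[\cZ/Q_F^\sharp].\]
For $F\subset F'$ we have a projection $\pi:\cX_{F'}\to\cX_F$ and a functor $\mathrm{inc}:\Sen(F)\to\Sen(F')$.

Suppose that $F$ is topologically free, and let $\ell:F\to Q_F$ be a linear section of $q$. There is a unique $f_\ell\in Q_1$ with $\epsilon(f_\ell)=1$ and $df_\ell=\ell(\alpha)$. We call $\ell$ a {\bf splitting} if $f_\ell$ is distinguished. If $\alpha\in\fm F$, then every section is a splitting by \eqref{Equ-ramified}. If $K$ is discretely valued, then $\Omega$ itself is topologically free and has a splitting; when $\fm=pV$, take $\ell(\alpha)=dg$.

\begin{prop}\label{Prop-split}
A splitting $\ell$ of $F$ determines a section $s_\ell$ of $\cX_F\to\Spf V$, a generator $\tau_\ell$ of $s_\ell^*\cO\{1\}$ and an isomorphism $\cX_F\cong BG(F)$. The resulting equivalence
\[\DD_\ell:\QC(\cX_F)\to\Sen(F)\]
sends $N\otimes\cO\{-n\}$ to $(N,n\alpha)$. If $\ell$ is the restriction of a splitting $\ell'$ of $F'\supset F$, then $\DD_{\ell'}\circ\pi^*\cong\mathrm{inc}\circ\DD_\ell$.
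\end{prop}
\begin{proof}
Write $f=f_\ell$. We have $Q_1=R\oplus Vf$ and $Q_F=dR\oplus\ell(F)$. So $\cX_F=[\cZ_f/F^\sharp]$, where $\cZ_f=\cZ/R^\sharp$ is a $\Ga^\sharp\{1\}$-torsor over $\cB$, and $F^\sharp$ acts through evaluation at $\alpha$. The generator $\tau_\ell=\lambda_0(f)$ descends to $\cZ_f$. An automorphism $z\in1+W[\mathsf F]$ of $I$ translates a point of $\cZ_f$ by $(z-1)\tau_\ell$. This action is simply transitive. Hence $\cZ_f\to\Spf V$ is an isomorphism, and $s_\ell:\cZ_f\to\cX_F$ is both a section and a cover.

An automorphism of $s_\ell$ is a pair $(t\tau_\ell,z)\in F^\sharp\rtimes(1+W[\mathsf F])$ with $z-1+t(\alpha)=0$. These pairs form the group $G(F)$. It acts on $\cO\{1\}$ by $z_0=1-t(\alpha)_0$, whose derivative is $-\alpha$. Now apply Proposition \ref{Prop-rep}. The last assertion holds because $f_{\ell'}=f_\ell$.
\end{proof}

An {\bf exhaustion} of $\Omega$ is a directed family of submodules which admit splittings and have union $\Omega$. If $K$ is not discretely valued, the finitely generated $F$ with $\alpha\in\fm F$ form an exhaustion.

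\begin{lem}\label{Lem-limit}
Let $F$ run through an exhaustion. Modulo $p^r$, the category of vector bundles on $\cX$ is the colimit of those on the $\cX_F$. The cohomology of a quasi-coherent sheaf pulled back from some $\cX_F$ is the colimit of its cohomologies on the $\cX_{F'}$, for $F'\supset F$. Moreover, $\cX$ is a gerbe over $\Spf V$.
\end{lem}
\begin{proof}
By the previous proof, $\cZ$ is an $R^\sharp$-torsor over $\Spf V$, so it is an affine formal scheme. Modulo $p^r$, the \v Cech nerve of $\cZ\to\cX_F$ is given by the rings $\cO(\cZ)\otimes\Gamma(Q_F)^{\otimes\bullet}$. Their colimit gives the \v Cech nerve of $\cZ\to\cX$. This proves the first two assertions. The Isom schemes of $\cX$ are the limits of those of the $\cX_F$, so they are affine and faithfully flat.
\end{proof}

\subsection{Change of splitting}
Let $F\subset\Omega$ be topologically free, with $0\neq\alpha\in\fm F$. We can write $F=Ve\oplus E$ with $E$ topologically free and $\alpha=ae$, where $0\ne a\in\fm$. Write $\phi=\phi_0e+\theta$ accordingly. Integrability means
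\[\theta\wedge\theta=0,\qquad\phi_0\theta=\theta(\phi_0-a).\]
These relations are preserved by the two {\bf elementary substitutions}
\begin{align}
(\phi_0,\theta)&\mapsto\big(\phi_0,\ \theta(1+a\,h(\phi_0))\big),&&h\in V[[T]],\label{Equ-A}\\
(\phi_0,\theta)&\mapsto\Big(\phi_0+a\sum_{i\ge1}h_i\theta^i,\ \theta\Big),&&h_i\in\Hom(E^{\otimes i},V).\label{Equ-G}
\end{align}
By Remark \ref{Rmk-length}, both define endofunctors of $\Sen(F)$.

\begin{prop}\label{Prop-change}
For any two splittings $\ell,\ell'$ of $F$ there is a composite $\sigma$ of two elementary substitutions with $\DD_{\ell'}\cong\sigma\circ\DD_\ell$.
\end{prop}
\begin{proof}
Put $\cY=\cX_{Ve}$. The map $\cX_F\to\cY$ is a gerbe banded by $E^\sharp$. The decomposition $Q_F=Q_{Ve}\oplus\ell(E)$ gives a section $j$ of it. The splitting $\ell|_{Ve}$ gives a section $y$ of $\cY$, and $s_\ell=jy$. For $\cM\in\QC(\cX_F)$, the band acts on $\cN=j^*\cM$. The derivative of this action is a map of sheaves $\Theta:\cN\{1\}\to\cN\otimes E$. Then $\DD_\ell(\cM)=y^*\cN$, the operator $\phi_0$ comes from $\Aut(y)=G(Ve)$, and $\theta(m)=\Theta(m\otimes\tau_\ell)$. We use primes for the objects attached to $\ell'$.

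Write $\ell'-\ell=d\circ\eta$ with $\eta:F\to R$. It suffices to treat the cases $\eta(E)=0$ and $\eta(e)=0$.

Suppose that $\eta(E)=0$, so that $j=j'$. Let $T=\Isom(y',y)$ and let $\beta:y'^*\to y^*$ be given by Lemma \ref{Lem-normal basis}. Over $T$, conjugation $\Aut(y')\to\Aut(y)$ is an automorphism of $G(Ve)$ which preserves the character $1-a\,t(e)_0$. It is the identity, because $a\neq0$ and the coordinate ring is torsion-free. So $\beta$ commutes with $\phi_0$. Define a natural automorphism $u$ of $y^*$ by
\[\beta_{\cN\{1\}}(m\otimes\tau_{\ell'})=u(\beta_{\cN}m)\otimes\tau_\ell .\]
Naturality of $\beta$ with respect to $\Theta$ gives $\beta\theta'=\theta u\beta$. We have $df_\ell=a\ell(e)$ and $f_{\ell'}-f_\ell=a\eta(e)$. So modulo $a$, the section $\lambda_0(f_\ell)$ descends to a trivialization of $\cO\{1\}$ on $\cY$ which induces both $\tau_\ell$ and $\tau_{\ell'}$. Hence $u=1$ on sheaves killed by $a$. It follows that $u=1+a\,h(\phi_0)$ for some $h\in V[[T]]$, which gives \eqref{Equ-A}.

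Suppose that $\eta(e)=0$, so that $y=y'$ and $\tau_\ell=\tau_{\ell'}$. Up to sign, the $E^\sharp$-torsor $\Isom(j',j)$ on $\cY$ is the pushout of $\cZ\to\cY$ along $t\mapsto t\circ d\circ\eta$. It is therefore pulled back from $\cB$: take the pushout of $\cZ\to\cB$ along $t\mapsto t\circ\eta$. Let $T$ be its fibre at $y$. The group $\Aut(y)$ acts on $T$ through $t\mapsto1-a\,t(e)$, hence trivially modulo $a$. So the derivative $\partial$ of this action on $\cO(T)$ is divisible by $a$, and $\partial(1)=0$.

Put $M=\DD_\ell(\cM)$. Then
\[\DD_{\ell'}(\cM)=(M\otimes\cO(T))^{E^\sharp},\qquad\theta'=\theta\otimes1,\qquad\phi_0'=\phi_0\otimes1+1\otimes\partial.\]
Apply Lemma \ref{Lem-normal basis} to $G(E,0)$. The isomorphism $\beta$ carries $\theta'$ to $\theta$, and $\phi'_0$ to $\phi_0+(1\otimes\mu\partial)\beta^{-1}$. The last term is a natural endomorphism of the forgetful functor on representations of $G(E,0)$. It is divisible by $a$ and vanishes on trivial representations. This gives \eqref{Equ-G}.
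\end{proof}

\subsection{The classification}
\begin{dfn}
A {\bf gluing datum} consists of an exhaustion, $V$-linear equivalences $\DD_F:\QC(\cX_F)\to\Sen(F)$ for its members, and a transitive system of isomorphisms $\DD_{F'}\circ\pi^*\cong\mathrm{inc}\circ\DD_F$. We require that $\DD_F$ be isomorphic to some $s_\ell^*$ on underlying modules, and that $\DD_F(N\otimes\cO\{-n\})\cong(N,n\alpha)$ naturally in $N$.
\end{dfn}

In case (a), the exhaustion $\{\Omega\}$ and Proposition \ref{Prop-split} give a gluing datum. We now treat the other two cases.

\begin{prop}
If $\alpha=0$, a gluing datum exists.
\end{prop}
\begin{proof}
Let $F$ run through all finitely generated submodules of $\Omega$. The element $f=f_\ell$ does not depend on $\ell$, and $df=0$. So $\lambda_0(f)$ trivializes $\cO\{1\}$ on every $\cX_F$, and the gerbes $\cX_F$ are compatibly banded by the commutative groups $G(F,0)$. The action of the band gives every $\cM\in\QC(\cX_F)$ a map of sheaves $\cM\to\cM\otimes F$. Its pullback along $s_\ell$ is the map $\phi$ of $\DD_\ell(\cM)$. Consequently the isomorphisms of Lemma \ref{Lem-normal basis} commute with $\phi$.

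Choose a splitting for each $F$, and let $\DD_F$ be the corresponding equivalence. Use that lemma to choose isomorphisms $\DD_{F'}\circ\pi^*\cong\mathrm{inc}\circ\DD_F$. Their failure to be transitive is a $2$-cocycle of the directed set, with values in the inverse system of commutative groups
\[U_F=\{u\in\Hom(\Gamma(F),V):u(1)=1\}.\]
These groups have complete filtrations with graded pieces $\Hom(\Gamma^nF,V)$, for $n\geq1$. By Lemma \ref{Lem-pair},
\[\textstyle\varprojlim^2_F\Hom(\Gamma^nF,V)=\Ext^2_V(\Gamma^n\Omega,V)=0.\]
Correcting one degree at a time, we find that the cocycle is a coboundary. So the isomorphisms can be made transitive.
\end{proof}

\begin{prop}
If $K$ satisfies {\rm(c)}, a gluing datum exists.
\end{prop}
\begin{proof}
We may assume that $K$ is not discretely valued and $\alpha\ne0$. Take $F_n$ and $c_n$ from Lemma \ref{Lem-chain}. By \eqref{Equ-ramified}, $\alpha\in\varpi^3\Omega$ for some $\varpi\in\fm$. After discarding initial terms, $\alpha\in\varpi^3F_0$ and every $c_n$ divides $\varpi$. Choose positive integers $b_n\to\infty$ such that $c_n^{b_n}$ divides $\varpi$.

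An elementary substitution for $F_n$ has the form
\[\phi\mapsto\phi+\sum_{i\ge1}\Delta_i\phi^i,\qquad\Delta_i:F_n^{\otimes i}\to\varpi^3F_n\subset\varpi^2F_0 .\]
Its {\bf truncation} omits the terms with $i>b_n$, and is again elementary. For $i\le b_n$, the map $\Delta_i$ extends to $\Omega^{\otimes i}\to\varpi F_0$.

We claim that the substitution defines an automorphism of $\Sen(F_m)$ for $m\le n$, and that its truncation does so for every $m$. In both cases the formula makes sense and does not change $\phi$ modulo $\varpi$. So it preserves nilpotence. By naturality, integrability need only be checked on $\widehat\Gamma(F_m)$. This module is torsion-free, so we may invert $p$. Then $F_m[\frac1p]=F_n[\frac1p]$, and integrability follows from the form of \eqref{Equ-A} and \eqref{Equ-G}. Finally, the functor comes from a coalgebra endomorphism of $\widehat\Gamma(F_m)$ which is the identity modulo $\varpi$, so it is invertible. This proves the claim. These automorphisms commute with $\mathrm{inc}$ and fix the modules $(N,i\alpha)$. They are exact, so they also preserve length.

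Choose a splitting of each $F_n$, with equivalence $\DD_n$. By Propositions \ref{Prop-split} and \ref{Prop-change},
\[\DD_{n+1}\circ\pi^*\cong\mathrm{inc}\circ\sigma_n\circ\DD_n,\]
where $\sigma_n$ is a composite of two elementary substitutions for $F_n$. Let $\tilde\sigma_n$ be the composite of their truncations. It acts at every level, and it agrees with $\sigma_n$ on modules of length at most $b_n$. For $m\geq n$ consider the automorphism
\[\nu_{n,m}=\tilde\sigma_0^{-1}\tilde\sigma_1^{-1}\cdots\tilde\sigma_m^{-1}\,\sigma_m\sigma_{m-1}\cdots\sigma_n\]
of $\Sen(F_n)$. On modules of length at most $j$, it is independent of $m$ for large $m$. Every Sen module is the union of its submodules $\ker(\phi^j)$, so these stable values define an automorphism $\nu_n$ of $\Sen(F_n)$. By construction $\nu_{n+1}\circ\mathrm{inc}\circ\sigma_n=\mathrm{inc}\circ\nu_n$. Hence the equivalences $\nu_n\circ\DD_n$ form a gluing datum.
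\end{proof}

We can now pass to the limit.

\begin{thm}\label{Thm-HTC}
Under {\rm(a)}, {\rm(b)} or {\rm(c)}, the integral assertions of Theorem \ref{Intro-equivalence} hold.
\end{thm}
\begin{proof}
Fix a gluing datum. Each $\DD_F$ matches the vector bundles modulo $p^r$ with the Sen modules that are finite free over $V/p^r$. For such modules, integrability and nilpotence amount to finitely many equations. So the colimit over $F$ of their categories is the category of objects of $\Sen(\Omega)$ that are finite free over $V/p^r$. By Lemma \ref{Lem-limit}, it is equivalent to the category of vector bundles on $\cX$ modulo $p^r$. Take the inverse limit over $r$.
\end{proof}

\subsection{Absolute prismatic cohomology}
\begin{thm}\label{Thm-cohomology}
Let $\mathbb M$ correspond to $(M,\phi_M)$ under Theorem \ref{Thm-HTC}. There is a natural quasi-isomorphism $\mathrm R\Gamma_{\Prism}(\mathbb M)\simeq\varprojlim_r\DR(M/p^r)$.
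\end{thm}
\begin{proof}
Let $\cA$ be the filtered colimit of the abelian categories $\Sen(F)\simeq\QC(\cX_F)$. We bound cardinalities by a large cardinal, so that $\cA$ is essentially small. There are two exact functors from $\cA$ to complexes of $V$-modules. The first, $C_1$, is the \v Cech complex of the pullback to $\cX$ for the cover $\cZ$. The second, $C_2$, is the complex $\DR$ of the image in $\Sen(\Omega)$. Each is the colimit of the analogous complexes at the levels $F$. They have the same $H^0$, since the gluing datum matches constant sheaves with modules on which $\phi=0$.

A class of positive degree in $C_1(N)$ or $C_2(N)$ comes from some level $F$. Suppose that $p^r$ kills $N$, and embed $N$ in an injective object $N'$ of the subcategory of $\Sen(F)$ killed by $p^r$. Both $N'$ and the corresponding sheaf on $\cX_F\cong BG(F)$ are summands of regular representations. So at level $F$ both complexes of $N'$ have no higher cohomology; for $C_2$ this is Proposition \ref{Prop-rep}. Thus every class of positive degree is killed by a monomorphism.

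Extend $C_1$ and $C_2$ to the Grothendieck category $\mathrm{Ind}(\cA)$ by filtered colimits. By the previous paragraph, they have no higher cohomology on injective objects. A functorial injective resolution $N\to I^\bullet$ now gives quasi-isomorphisms
\[C_1(N)\to\mathrm{Tot}\,C_1(I^\bullet)\leftarrow H^0(I^\bullet)\to\mathrm{Tot}\,C_2(I^\bullet)\leftarrow C_2(N),\]
where $H^0$ is applied termwise. Apply this to the tower $(M/p^r)_r$ and take the derived limit.
\end{proof}

\subsection{Rational Hodge--Tate crystals}
\begin{prop}\label{Prop-rational}
Every rational Hodge--Tate crystal, and every pair over $K$ satisfying \eqref{Equ-conditions}, comes from an integral one by inverting $p$. Hence the rational assertion of Theorem \ref{Intro-equivalence} holds.
\end{prop}
\begin{proof}
Let $(\cY,O)$ be $(\cX,\cO_C)$ or $(BG(\Omega),V)$, and let $\Spf B^\bullet$ be the \v Cech nerve of $\Spf O\to\cY$. The rational objects embed fully faithfully in the category of finite-dimensional $O[\frac1p]$-spaces $U$ with a descent datum $\rho:U\to U\otimes_OB^1$. For crystals, evaluate at the perfect prism of the quasisyntomic cover $\cO_C$. For pairs, take $\rho=\sum\phi^{(n)}$ as in Proposition \ref{Prop-rep}. So it suffices to find a finite free lattice in $U$ that is stable under $\rho$.

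Choose any finite free lattice $N_0$. By flatness and the cocycle condition, $N=\rho^{-1}(N_0\otimes_OB^1)$ is stable, and $p^sN_0\subset N\subset N_0$ for some $s$. Let $\cN$ be the sheaf on $\cY$ defined by $N/p^s$. For $F$ in an exhaustion, let $\pi_F$ be the projection to $\cX_F$, respectively $BG(F)$. Then $\cN=\varinjlim\pi_F^*\pi_{F*}\cN$. Indeed, over $O$ our gerbes are classifying stacks of groups $G=\varprojlim G_F$, and $\pi_{F*}\cN=(\cN\otimes\cO(G_F))^G$.

Representations of $G(F)$ are unions of finitely generated subrepresentations, since $\Gamma(F)/p^s$ is free. So the image of $p^sN_0$ lies in a finitely generated subsheaf of $\cN$. Its preimage in $N$ is stable. It is generated by $p^sN_0$ and finitely many other elements, so it is finite free.
\end{proof}

\section{A field without a Breuil--Kisin prism}
Let $K_0$ be the completion of the maximal tamely ramified extension of $\Qp$, and fix $\varpi=(p^{1/(2p+1)})^p\in K_0$. In this section and the next, $K$ contains $K_0$, and a bar denotes reduction modulo $\varpi$. Since $\varpi$ is a $p$-th power dividing $p$, we have $\Omega^1_{\overline V}=\Omega^1_V/\varpi$.

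Since $\varpi^2$ divides $p$, we may take $v,w\in\varpi V$ in \eqref{Equ-ramified}. Then $\alpha\in\varpi\Omega$ and $dg\in\varpi Q_0$. So $\tau=\lambda_0(g)$ descends to $\overline\cX$, where we use it to trivialize $\cO\{1\}$. Put $H=H^1(\cX,\cO\{1\})$, and let $\ap$ be the kernel of Frobenius on $\Ga$.

The next lemma is a variant of the classical passage from a lift of Frobenius to a lift of the inverse Cartier operator \cite{DI}. We call an additive map $\Phi$ {\bf $p$-linear} if $\Phi(c\omega)=c^p\Phi(\omega)$ for $c\in V$.

\begin{lem}\label{Lem-Cartier}
Suppose that $\cX\to\Spf V$ has a section, or that the reduction map $H\to H^1(\overline\cX,\cO)$ lifts to a $V$-linear map $\Lambda:H\to H^1(\overline\cX,\ap)$. Then there is a $p$-linear map $\Phi:\Omega^1_V\to\Omega^1_{\overline V}$ with $\Phi(dx)\in x^{p-1}dx+d\overline V$ for all $x\in V$.
\end{lem}
\begin{proof}
For $\omega\in Q_0$, push out the torsor $\cZ\to\cX$ along $t\mapsto t(\omega)_0$. This defines a linear map $\cl:Q_0\to H$. For $f\in J$, the section $\lambda_0(f)$ trivializes $\cl(df)$. In characteristic $p$, the map $\Ga^\sharp\to\Ga$ factors through $\ap$. So the reduction of $\cl$ lifts to a linear map $\widetilde\cl:Q_0\to H^1(\overline\cX,\ap)$.

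Over $\overline V$ we have $\psi(g)=p$. If $\lambda(f)=y\lambda(g)$, then $\psi(f)=py=(0,y_0^p,\dots)$. Thus $(\lambda_0(f)/\tau)^p=\psi(f)_1$, and $\widetilde\cl(df)$ is the torsor of $p$-th roots of $\psi(f)_1\in\overline V$.

Given a section $s$, put $\delta=s^*\widetilde\cl$. Given $\Lambda$, put $\delta=\widetilde\cl-\Lambda\circ\cl$. We have $H^0(\overline\cX,\cO)=\overline V$, so in both cases $\delta$ is a $p$-linear map $Q_0\to\overline V/\overline V^p$ with $\delta(df)=\psi(f)_1$.

The map $D:W_2(\overline V)\to\Omega^1_{\overline V}$ given by $D(y)=y_0^{p-1}dy_0+dy_1$ is additive, and $D(yy')=y_0^pD(y')+y_0'^pD(y)$. So $D\circ\psi$ induces a $p$-linear map $Q_0\to\Omega^1_{\overline V}$. It sends $dX_x$ to $x^{p-1}dx$, and $df$ to $d\psi(f)_1$ for $f\in J$. Subtracting $d\circ\delta$ gives a map which kills $dJ$, and this induces $\Phi$.
\end{proof}

Choose inductively $p$-th powers $c_0,c_1,\dots$ in $K_0$, algebraic over $\Qp$, as follows. Put $z_n=c_0+\dots+c_{n-1}$. We require that
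\[1=|c_0|>|c_1|>\cdots>|\varpi|^{1/p},\]
and that the denominator of $v_p(c_n)$ exceed $n[\Qp(z_n):\Qp]$. The discs $D_n=\{|x-z_n|\le|c_n|\}$ are nested. Their radii decrease to a limit $\varrho$ with $\varrho^p>|p|$. A point $z$ lying in all of them would satisfy $|z-z_n|=|c_n|$ for every $n$. By the choice of denominators, there is no such point in $\overline{\mathbb Q}_p$, and hence none in $\mathbb C_p$.

So each rational function in $K_0(x)$ has constant absolute value on $D_n$ for large $n$. Let $K_1$ be the completion of $K_0(x)$ for this absolute value, with valuation ring $V_1$. It is the completed residue field of a Berkovich point of type 4, and it satisfies (c). Put $x_n=(x-z_n)/c_n\in V_1$. Then $dx\equiv c_n\,dx_n$ modulo $p$. Therefore, if $K\supset K_1$ satisfies the conclusion of Lemma \ref{Lem-Cartier}, there is $y\in V$ with
\begin{equation}\label{Equ-system}
x^{p-1}dx+dy\equiv0\pmod{c_n^p}\qquad\text{for all }n.
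\end{equation}

\begin{thm}\label{Thm-no prism}
The system \eqref{Equ-system} has no solution in $V_1$. Hence the Hodge--Tate stack of $V_1$ has no section, and no prism $(A,I)$ has $A/I\cong V_1$.
\end{thm}
\begin{proof}
Let $\partial=d/dx$. By the Cauchy estimates on $D_n$, the operator $\partial^i/i!$ extends to $K_1$ with norm at most $\varrho^{-i}$. For a nonzero rational function $b$ and large $n$, we have $|\partial b|\le|b|/|c_n|<|b|/\varrho$. By density, $|\partial b|<|b|/\varrho$ for all nonzero $b\in K_1$.

If $y$ solves \eqref{Equ-system}, then $b=x^{p-1}+\partial y$ satisfies $|b|\le\varrho^{p-1}$. So $|\partial^{p-1}b|<1$. But $\partial^{p-1}b=(p-1)!+\partial^py$ is a unit, because $|\partial^py|\le|p|\varrho^{-p}<1$. This is a contradiction. By Lemma \ref{Lem-Cartier}, the stack has no section. A prism with $A/I\cong V_1$ would give one \cite[Construction 3.10]{BL-b}.
\end{proof}

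\section{A field for which the classification fails}
We first enlarge $K_1$ until it has no derivations, while keeping \eqref{Equ-system} unsolvable. We then show that, for the resulting field, an equivalence would produce a solution.

\subsection{Construction of the field}
Call an extension $O\subset O'$ of valuation rings over $V_1$ {\bf conservative} if it has the following two properties.
\begin{enumerate}
\item The map $\Omega^1_O/c\to\Omega^1_{O'}/c$ is injective for all nonzero $c\in O$.
\item Consider any family of congruences $y\equiv z$ or $dy\equiv\omega$ in one unknown $y$, with $z\in O$ and $\omega\in\Omega^1_O$, whose moduli lie in $O$ and divide a fixed power of $p$. If it has a solution in $O'$, then it has one in $O$.
\end{enumerate}
Composites of conservative extensions are conservative. The completed union of a chain of conservative extensions is conservative over each member. Indeed, a solution can be approximated in some member, and it is a solution there by the first property.

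Let $O\supset V_1$ be a complete valuation ring of rank one, with maximal ideal $\mathfrak n$ and residue field $\kappa$. Given sequences $a_i\in O$ and $0\neq\gamma_i\in\mathfrak n$ for $i\geq1$, put
\[B=O[t_i^{1/p^\infty},u_i^{1/p^\infty},y_i]_{i\ge1}\big/(y_i-t_ia_i-u_i-\gamma_iy_{i+1})_{i\geq1}.\]
This is the union of the rings $B_n=O[t_i^{1/p^\infty},u_i^{1/p^\infty}\ (i<n),\ y_n]$, so it is a filtered union of polynomial rings over $O$. We have $B/\mathfrak nB=\kappa[t_i^{1/p^\infty},u_i^{1/p^\infty}]$, and $B_n/\mathfrak nB_n$ injects into it by $y_n\mapsto t_na_n+u_n$. Hence $B_{\mathfrak nB}$ is a valuation ring, and it induces the Gauss valuation on each $B_n$. We call its completion $O'$ the {\bf basic extension} attached to $(a_i,\gamma_i)$.

\begin{lem}
Basic extensions are conservative.
\end{lem}
\begin{proof}
The first property holds because $B_{\mathfrak nB}$ is faithfully flat and ind-smooth over $O$. For the second, we may assume that the solution lies in $B[1/b]$ for some $b\notin\mathfrak nB$. A primitive polynomial acts injectively on $N[T_1,\dots,T_m]$ for every $O$-module $N$. So the elements of $B\setminus\mathfrak nB$ act injectively on $B/c$ and $\Omega^1_B/c$. Therefore the congruences already hold over $B[1/b]$.

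It remains to find an $O$-algebra map $B[1/b]\to O$. The image of $b$ in $B/\mathfrak nB$ involves finitely many $t_i$ and $u_i$. Send these to Teichm\"uller lifts of elements of $\overline{\mathbb F}_p$ at which that image does not vanish. Send the other $t_i$ and $u_i$ to $0$, and send $y_i$ to $0$ for large $i$. The relations determine the images of the remaining $y_i$.
\end{proof}

Given $O$, well-order all pairs of sequences $(a_i,\gamma_i)$ in $O$. Form the corresponding basic extensions one after another, taking completed unions at limit stages, and call the result $O^+$. Starting from $V_1$, iterate $O\mapsto O^+$ along the first uncountable ordinal, again taking completed unions at limit stages. From now on $V$ is the union and $K$ is its fraction field. Every countable subset of $V$ lies in one stage, so $V$ is complete. It is conservative over every stage.

\begin{prop}\label{Prop-field}
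Let $(\Omega,\alpha)$ be any cotangent pair of this field $K$.
\begin{enumerate}
\item The system \eqref{Equ-system} has no solution in $V$.
\item We have $\alpha\neq0$.
\item We have $\Hom_V(\Omega,V/p^s)=0$ for all $s$.
\end{enumerate}
\end{prop}
\begin{proof}
1. This follows from Theorem \ref{Thm-no prism}, as $V_1\subset V$ is conservative.

2. Consider the property that $p$ kills $\Omega^1_O[p^2]=H^{-1}(L_{O/\Zp}\otimes^{\mathrm L}_OO/p^2)$. It holds for finite tamely ramified extensions of $\Zp$. It is preserved by filtered unions, by completions and by ind-smooth extensions. The ring $V_1\cap K_0(x)$ is a localization of $\bigcup_n\cO_{K_0}[x_n]$, so it is ind-smooth over $\cO_{K_0}$. Thus the property passes to $V_1$, and then to $V$. So the torsion of $\Omega^1_V$ is killed by $p$, and Lemma \ref{Lem-pair} applies.

3. Suppose that there is a nonzero linear map $\Omega\to V/p^s$. Since $\alpha\in\varpi\Omega$, its reduction modulo a suitable divisor $c$ of $p^s$ is nonzero and kills $\alpha$. As $V/c$ embeds in $V/p^s$, we get a nonzero derivation $\partial:V\to V/p^s$. Let $m>|p^s|$ be the supremum of the absolute values of its nonzero values.

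Choose $p^s$-th powers $\gamma_i\in\fm$ with $m\prod_i|\gamma_i|>|p^s|$. Choose $a_i\in V$, and lifts $v_i\in V$ of $\partial a_i$, with $|v_i|>m|\gamma_i|$. At some stage we formed the basic extension $O\subset O'$ attached to $(a_i,\gamma_i)$ over a ring $O$ containing all the $v_i$. With $r_i=\gamma_1\cdots\gamma_{i-1}$, we have
\[y_1=\sum_{i\le n}r_i(t_ia_i+u_i)+r_{n+1}y_{n+1}.\]
The derivation $\partial$ kills the $p^s$-th powers $r_i$, $t_i$ and $u_i$. Choose $w_n\in O$ with $m|r_{n+1}|\le|w_n|<|r_nv_n|$. A lift $z$ of $\partial y_1$ then satisfies
\[z\equiv\sum_{i\le n}r_it_iv_i\pmod{w_n}\qquad\text{for all }n.\]
Each $w_n$ divides $p^s$. Since $O'\subset V$ is conservative, these congruences have a solution $z$ in $O'$. By approximation, they have one in $\Frac B_n$ for some $n$. The element $(z-\sum_{i<n}r_it_iv_i)/(r_nv_n)$ of $\Frac B_n$ then has residue $t_n$. But the residue field of $\Frac B_n$ is generated over $\kappa$ by $t_na_n+u_n$ and the roots of the $t_i,u_i$ with $i<n$. It does not contain $t_n$, a contradiction.
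\end{proof}

\subsection{The obstruction in weight $p$}
We keep this field $K$ and fix a cotangent pair. Let $\mathcal S$ be the category of finite free pairs satisfying \eqref{Equ-conditions}, and put $L_i=(V,i\alpha)$. Writing out \eqref{Equ-conditions} for a triangular matrix gives $\Ext^1_{\mathcal S}(L_i,L_{i-1})=\Omega/V\alpha$.

Call an object of $\mathcal S$ {\bf filtered} if it has an increasing filtration with graded pieces $M_i\otimes L_i$ for $0\le i\le p$, where the $M_i$ are finite free. Its adjacent extension classes give maps
\[\theta_i:M_i\to M_{i-1}\otimes\Omega',\qquad\text{where }\Omega'=\Omega[\tfrac1p]/K\alpha.\]

\begin{lem}\label{Lem-weights}
\begin{enumerate}
\item For a filtered object, $\theta_{i-1}\wedge\theta_i=0$.
\item Let $M$ and $M'$ be filtered, and let $f_i:M_i\to M'_i$ commute with the $\theta_i$. There is a unique filtered morphism $M[\frac1p]\to M'[\frac1p]$ inducing the $f_i$. Its denominator is bounded in terms of $(\Omega,\alpha)$ alone.
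\end{enumerate}
\end{lem}
\begin{proof}
The maps $\phi$ take values in a finitely generated $F\ni\alpha$. The saturation of $F$ in $\Omega$ lies in some $p^{-s}F$, so $\wedge^2F\to\widehat\wedge{}^2\Omega$ is injective. Hence the maps are integrable over $F$. Write $F=Ve\oplus E$ and $\alpha=ae$ as before. Since $\alpha\ne0$, the value $|a|$ is bounded below independently of $F$.

The operator $\phi_0$ acts by $ia$ on the $i$-th graded piece. So its eigenspaces split the filtration after inverting $p$, and the projectors have bounded denominators. The relation $\phi_0\theta=\theta(\phi_0-a)$ shows that $\theta$ lowers the degree by one. Thus $\theta=\bigoplus\theta_i$, and both assertions follow.
\end{proof}

\begin{thm}\label{Thm-counterexample}
There is no $V$-linear equivalence $\Psi:\mathcal S\to\Vect(\cX)$ with $\Psi(L_n)\cong\cO\{-n\}$ for all $n$.
\end{thm}
\begin{proof}
Suppose that $\Psi$ exists. In both categories, kernels are saturated subobjects and cokernels are torsion-free quotients; for $\Vect(\cX)$ this follows by descent from $\cO_C$. So the short exact sequences are the kernel--cokernel pairs, and $\Psi$ and $\Psi^{-1}$ are exact. Since $H=\Ext^1(\cO\{-i\},\cO\{1-i\})$ for every $i$, the functor $\Psi^{-1}$ induces isomorphisms $g_i:H\to\Omega/V\alpha$.

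Let $F\ni\alpha$ run through the finitely generated submodules of $\Omega$. With $\phi=-\nabla$, the module $\Gamma^{\le n}(F)$ is an object of $\mathcal S$ with graded pieces $\Gamma^i(F)\otimes L_i$ and $\theta_i=-d$. Put
\[\cE_F=\Psi(\Gamma^{\le1}(F)),\qquad S_F=\Psi^{-1}(\Sym^p\cE_F).\]
Then $\cE_F$ is an extension of $F\otimes\cO\{-1\}$ by $\cO$. The object $S_F$ is filtered, with graded pieces $\Sym^i(F)\otimes L_i$.

\emph{Step 1: there are compatible linear forms $\mu:S_F\to V$ with $\mu(1)=1$.}
The adjacent extension classes of a symmetric power obey the Leibniz rule. So those of $S_F$ are $\theta_i=-(1\otimes g_ig_1^{-1})\circ d$. Apply Lemma \ref{Lem-weights}(1) to $\omega^i\in\Sym^i(F)$. We find that $g_{i-1}g_1^{-1}\omega$ and $g_ig_1^{-1}\omega$ are proportional in $\Omega'$ for every $\omega\in\Omega$.Two linear isomorphisms which are pointwise proportional differ by a scalar. So for $1\le i\le p$, the map $g_ig_1^{-1}$ acts on $\Omega'$ as a scalar $\xi_i\in K^\times$. Multiply the natural map $\Sym^i(F)\to\Gamma^i(F)$ by $\xi_1\cdots\xi_i$. The resulting maps commute with the $\theta_i$. By Lemma \ref{Lem-weights}(2), they give morphisms
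\[S_F\to p^{-s}\Gamma^{\le p}(F),\qquad1\mapsto1,\]
which are compatible in $F$, with $s$ independent of $F$.

Taking constant terms gives $\mu:\varinjlim S_F\to p^{-s}V$. The source is filtered with graded pieces $\Sym^i\Omega$, and $\mu$ is integral in degree $0$. For $i\geq1$ we have $\Hom(\Sym^i\Omega,p^{-s}V/V)=0$ by Proposition \ref{Prop-field}(3). By induction on the filtration, $\mu$ takes values in $V$.

\emph{Step 2: the Frobenius pullbacks $\mathrm{Fr}^*\overline\cE_F$ split compatibly.}
By Lemma \ref{Lem-limit}, $\overline\cE_F$ comes from a representation of some $G(F')$ over $\overline V$. In characteristic $p$, the elements of a divided power ideal have vanishing $p$-th powers. So $\mathrm{Fr}^*\overline\cE_F$ is the constant sheaf attached to its module $N_F$ of global sections.

For $\cM\in\Vect(\cX)$, the module $H^0(\cM/\varpi)$ classifies the extensions $0\to\cM\to\cM'\to\cO\to0$ together with a morphism $\cO\to\cM'$ lifting $\varpi$. The same holds in $\mathcal S$. So $\Psi$ preserves these modules, functorially. The $p$-th power map $\mathrm{Fr}^*\overline\cE_F\to\Sym^p\overline\cE_F$ now gives
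\[N_F\to H^0(\Sym^p\overline\cE_F)\cong H^0(S_F/\varpi)\subset S_F/\varpi\xrightarrow{\mu}\overline V .\]
This composite sends $1$ to $1$. It defines retractions $\mathrm{Fr}^*\overline\cE_F\to\cO$ which are compatible in $F$.

\emph{Step 3: the contradiction.}
For $\omega\in\overline F$, consider the lifts $y$ of $\omega$ to $\overline\cE_F$ such that the retraction kills $1\otimes y$. They form an $\ap$-torsor, whose class is linear in $\omega$. In the colimit we get a linear map $\Omega/\varpi\to H^1(\overline\cX,\ap)$ which lifts the reduction of $-g_1^{-1}$. Since $\alpha\in\varpi\Omega$, the map $g_1$ identifies $H/\varpi$ with $\Omega/\varpi$. So we obtain a map $\Lambda$ as in Lemma \ref{Lem-Cartier}. Then \eqref{Equ-system} has a solution in $V$, contrary to Proposition \ref{Prop-field}(1).
\end{proof}

\end{document}
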